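\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\uv}{\underline v}
\newcommand{\uK}{\underline K}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\bphi}{\bar\phi}
\newcommand{\pmax}{P_{\max}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Selling Information in General Games}
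\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data seller knows the state of a game and sells action recommendations to
its players, whose stakes are private. Bonatti, Dahleh, Horel and Nouripour
found the optimal mechanism for a symmetric game with two states, two actions,
additive externalities and i.i.d.\ regular types. We characterize the optimal
mechanisms for every finite game and all independent, positive, integrable
types. We show that (i)~optimal revenue is the largest ironed virtual surplus
of an obedient recommendation rule, net of outside options, and second-best
welfare is always implementable; (ii)~an optimal rule maximizes a score that is
additive across buyers, with multipliers that exist without any constraint
qualification; (iii)~in product-choice games with any number of states and any
network of externalities, the optimal rule is an explicit threshold rule;
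(iv)~on a network, strengthening any one externality weakly raises revenue.
\end{abstract}

\section{Introduction}

A firm that buys data uses it against its rivals. The seller of the data can
therefore charge both for what she tells a firm and for what she withholds from
the others. She faces two limits: she does not know how much each firm has at
stake, and she cannot make a firm act on her advice.

\citet{BDHN}, henceforth BDHN, model this as a problem of mechanism design with
obedience constraints. Their main result gives the revenue-optimal mechanism
when there are two states and two actions, matching the state is dominant,
externalities are additive and symmetric, and types are i.i.d.\ with a regular
density. Their method uses this structure twice. Obedience becomes a single
inequality, so that the problem without truth-telling constraints can be solved
explicitly. The explicit solution is then checked to be monotone. They leave
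open asymmetric buyers, networks of externalities, and externalities that depend
nonlinearly on all actions. In this paper we keep their model of preferences and
drop all of these restrictions.

\paragraph{Main Results}
Theorem~\ref{thm:revenue} determines the optimal revenue in every finite
downstream game:
\begin{equation}\label{eq:intro}
 R^\star=\max_{\sigma\text{ obedient}}\;
 \E\Big[\sum_{i}\bphi_i(V_i)\,\pi_i(A;\theta)\Big]-\sum_i\uv_i\,\uK_i .
\end{equation}
Here $\pi_i$ is buyer $i$'s downstream payoff, $\uK_i$ is his minmax payoff,
$\uv_i$ is his lowest type, and $\bphi_i$ is the ironed virtual value of
\citet{M81}. Type distributions may differ across buyers and may be irregular,
with atoms, gaps and unbounded support. The ironing depends on neither the game
nor the obedience constraints. The reason is that all types of a buyer face the
same obedience constraints. The seller can thus exchange or average the
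treatment of two types without disturbing anyone's obedience. The same argument
shows that second-best welfare is implementable in every game
(Theorem~\ref{thm:welfare}). Both conclusions extend to compact action and state
spaces, and to outside options other than the minmax.

Theorem~\ref{thm:master} describes all maximizers. Each buyer's constraints
carry multipliers that depend only on his own virtual value, and the seller
recommends an action profile with the highest Lagrangian score. Many games have
no strictly obedient outcome, and ordinary multipliers can then fail to exist.
We identify a correction that works in every finite game.

Section~\ref{sec:comp} turns these results into closed forms. For additive
externalities on an arbitrary signed network we give a threshold rule and an
explicit value. The value is an upper bound for all decision problems, and we
characterize when it is attained. This is the case for every problem with two
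actions and for product choice with any number of states. We also prove that
revenue grows with the externalities, which BDHN observed numerically, and we
treat several games with nonlinear externalities.

\paragraph{Leading Example}
A platform knows which of $m$ products a consumer wants, and each of several
merchants must choose one product to display. The merchants' margins come from
different distributions, and some pairs of merchants are closer rivals than
others. When externalities are additive, the platform computes the virtual harm
that a merchant's success would do to the others. It reveals the right product
when this harm is below the merchant's own virtual value, or below a fixed
quantile of its distribution. Otherwise it names a wrong product, drawn from the
prior. For $m=2$ and symmetric merchants this is the rule of BDHN.

\paragraph{Related Literature}
The study of information markets goes back to \citet{AP86}. \citet{BKP12} and
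\citet{BBS18} screen a single buyer. With several buyers, \citet{BCT19} consider
Gaussian signals without screening, \citet{RO24} considers binary states, actions
and types, and \citet{CV21} give an algorithm for finitely many types when buyers
compete to receive a signal. Among later papers, \citet{BDH23} study Gaussian
mechanisms in linear-quadratic games. There a type shifts a player's best reply,
so their model and ours are not nested. \citet{KS26} allow a general finite
decision problem with multiplicative types, for buyers who arrive in sequence
and impose no payoff externalities. We know of no earlier solution for general
downstream games.

Several of our tools are borrowed. The model and the separation of truthfulness
from obedience are due to BDHN, and threats against non-participants appear in
\citet{JMS96}. Ironing is due to \citet{M81}; see \citet{Sk07} and \citet{MS10}
for general distributions. \citet{HL10} obtain monotonicity by resampling types
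in a way that preserves their distribution, and \citet{BOT26} use
measure-preserving rearrangements in auctions with constrained buyers. We apply
this idea to obedience constraints. Scoring rules describe optimal auctions in
\citet{CDW12}, and multipliers on obedience are used by \citet{SY22}. Our
restriction of the score to equilibrium profiles follows the joint coherence of
\citet{NM90} and the facial reduction of \citet{BW81}. The argument for
deterministic rules is the mutual purification of \citet{CHLS19}.

\section{Model}\label{sec:model}

\paragraph{Downstream Game}
There are $n$ buyers. The state $\theta$ lies in a finite set $\Theta$ and has a
prior $\mu$ with full support. Buyer $i$ has a finite action set $\A_i$, and
$\A=\prod_i\A_i$. His utility is $v_i\,\pi_i(a;\theta)$ minus his payment, where
$v_i$ is his private type and $\pi_i:\A\times\Theta\to\R$ is arbitrary.

\begin{assumption}[Types]\label{ass:types}
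The random variables $\theta,V_1,\dots,V_n$ are independent. Each $V_i$ is almost
surely positive and has finite mean.
\end{assumption}

We write $\V_i\subseteq[0,\infty)$ for the closed support of $V_i$, and set
$\uv_i=\min\V_i$ and $\V=\prod_i\V_i$.

\paragraph{Notation}
An \emph{outcome} is an element $x$ of $X=\Delta(\A)^\Theta$, that is, a
distribution of action profiles in each state. A function $f$ on
$\A\times\Theta$ extends linearly to outcomes by
$f(x)=\sum_{\theta,a}\mu(\theta)x(a\mid\theta)f(a;\theta)$. We write
$t^+=\max\{t,0\}$.

\paragraph{Mechanisms and Timing}
As in BDHN, the revelation principle \citep{M82} lets us use direct mechanisms.
The seller commits to a Borel \emph{rule} $\sigma:\V\to X$ and to payments
$p_i:\V_i\to[0,\infty)$.\footnote{BDHN let payments depend on the state and on
all reports, but only their interim expectations enter the constraints and the
objective.} The buyers report $v$ and pay. The seller draws $A$ from
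$\sigma(v)(\cdot\mid\theta)$ and privately recommends $A_i$ to buyer $i$. The
buyers then choose their actions. A buyer who reports $v_i$ faces the
\emph{interim outcome} and \emph{interim payoff}
\[
 \ts_i(v_i)=\E[\sigma(v_i,V_{-i})]\in X,\qquad
 \tpi_i(v_i)=\pi_i(\ts_i(v_i)).
\]

\section{Incentive Compatibility and Participation}\label{sec:ic}

\subsection{Definitions}

A buyer who declines the mechanism still plays the game, without information.
His reservation utility is $v_iK_i$, where $K_i$ depends on what the seller then
tells his rivals. In BDHN this threat is unrestricted, so the seller sets $K_i$
equal to
\[
 \uK_i=\min_{\tau:\Theta\to\Delta(\A_{-i})}\;\max_{b\in\A_i}\;
 \E[\pi_i(b,A_{-i};\theta)],\qquad A_{-i}\sim\tau(\theta).
\]
We allow other values of $K_i$, so as to cover restrictions on threats. For
$\delta:\A_i\to\A_i$, let $\pi_i^\delta(a;\theta)=\pi_i(\delta(a_i),a_{-i};\theta)$.

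\begin{definition}[Feasibility]
A mechanism is \emph{feasible} if, for all $i$, all $v,v'\in\V_i$ and all
$\delta$,
\begin{align}
 v\,\tpi_i(v)-p_i(v)&\ge v\,\pi_i^\delta(\ts_i(v'))-p_i(v'),\tag{IC}\\
 v\,\tpi_i(v)-p_i(v)&\ge v\,K_i.\tag{IR}
\end{align}
\end{definition}

Let $g_i:\A\times\Theta\to\R^{d_i}$ be the vector with coordinates
\[
 \ind\{a_i=b\}\big(\pi_i(b,a_{-i};\theta)-\pi_i(b',a_{-i};\theta)\big)
 \quad(b\ne b'\in\A_i)\qquad\text{and}\qquad \pi_i(a;\theta)-K_i .
\]
An outcome is \emph{obedient} for $i$ if the coordinates of the first kind are
nonnegative at that outcome. Define the polytopes
\[
 C_i=\{x\in X: g_i(x)\ge0\},\qquad C=\textstyle\bigcap_iC_i .
\]

\begin{assumption}[Outside Options]\label{ass:K}
The set $C$ is nonempty.
\end{assumption}

When $K=\uK$, the last coordinate of $g_i$ is redundant, because an obedient
buyer earns at least the payoff of any constant action. Then $C$ is the set of
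Bayes correlated equilibria of $(\pi_i)$ \citep{BM16}. Assumption~\ref{ass:K}
holds in that case, and whenever the seller can threaten to induce a fixed Nash
equilibrium of the game without information, since that equilibrium lies in $C$.

\subsection{Characterizations}

Call a rule \emph{admissible} if $\ts_i(V_i)\in C_i$ almost surely for all $i$.
Call it \emph{implementable} if, for all $i$, $\ts_i(v)\in C_i$ for every
$v\in\V_i$ and $\tpi_i$ is nondecreasing. Put $y_i=\tpi_i-K_i$ and
\begin{equation}\label{eq:pay}
 p_i^\sigma(v)=v\,y_i(v)-\int_{\uv_i}^{v}y_i(\lfloor t\rfloor)\,dt,
 \qquad \lfloor t\rfloor=\max\big(\V_i\cap[0,t]\big).
\end{equation}
The next statement adapts the characterizations of BDHN to general supports and
outside options.

\begin{proposition}[Feasibility Characterization]\label{prop:feas}
\leavevmode
\begin{enumerate}
\item If $(\sigma,p)$ is feasible, then $\ts_i(v)\in C_i$ for all $v>0$ in $\V_i$,
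$\tpi_i$ is nondecreasing, and $p_i\le p_i^\sigma$. In particular $\sigma$ is
admissible.
\item If $\sigma$ is implementable, then $(\sigma,p^\sigma)$ is feasible.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:ic}.\end{proof}

What matters below is that $C_i$ is convex and is the same for all types.

\section{Optimal Mechanisms}\label{sec:opt}

We first maximize a weighted sum of downstream payoffs over admissible rules.
Welfare and revenue correspond to two choices of weights.

\subsection{Optimal Rules}\label{sec:master}

Let $w_i:\V_i\to[-\infty,\infty)$ be nondecreasing functions such that
$W_i=w_i(V_i)$ is integrable. Consider the program
\begin{equation}\label{eq:P}
 J(w)=\sup\{Q(\sigma):\sigma\text{ admissible}\},\qquad
 Q(\sigma)=\sum_i\E[W_i\,\tpi_i(V_i)].
\end{equation}
It contains no truth-telling constraint. A rule is \emph{pooled} if it is a
Borel function of $(w_1(v_1),\dots,w_n(v_n))$.

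Two objects, which do not depend on the type distributions, enter the solution.
Let $\A^\circ(\theta)$ be the set of profiles that some $x\in C$ plays with
positive probability in state $\theta$. Call a coordinate of $g_i$ \emph{tight}
if it vanishes on all of $C$. A \emph{multiplier} is a tuple
$\lambda=(\lambda_i(W_i))_i$ of integrable $\R^{d_i}$-valued functions of $W_i$,
nonnegative in every coordinate that is not tight. Its \emph{score} and its
\emph{dual value} are
\begin{align*}
 s_\lambda(a;\theta,W)&=\sum_i\big[W_i\,\pi_i(a;\theta)
   +\lambda_i(W_i)\cdot g_i(a;\theta)\big],\\
 D(\lambda)&=\E\Big[\max_{a\in\A^\circ(\theta)}s_\lambda(a;\theta,W)\Big].
\end{align*}

\begin{theorem}[Optimal Rules]\label{thm:master}
Under Assumptions~\ref{ass:types} and~\ref{ass:K}:
\begin{enumerate}
\item The supremum in \eqref{eq:P} is attained by a pooled rule.
\item Every pooled maximizer agrees almost everywhere with an implementable rule
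for which each $\tpi_i$ is constant on the level sets of $w_i$.
\item $J(w)=\min_\lambda D(\lambda)$, and the minimum is attained. Given any
minimizer $\lambda$, an admissible rule solves \eqref{eq:P} if and only if,
almost surely,
\begin{enumerate}
\item[(a)] the recommendation $A$ maximizes $s_\lambda(\cdot\,;\theta,W)$ over
$\A^\circ(\theta)$, and
\item[(b)] $\lambda_i(W_i)\cdot g_i(\ts_i(V_i))=0$ for every $i$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:master}.\end{proof}

For part 2, suppose that a type with a low weight earned more than a type with a
high weight. The seller could occasionally treat each as the other, at rates
that preserve the distribution of reports. The other buyers would see no change,
both types would remain in $C_i$, and the objective would rise.

Part 3 replaces a search over functions of $n$ types by a convex minimization
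over $n$ functions of one variable. If some outcome in $C$ has full support and
makes every constraint slack, it is the usual Lagrangian statement. In general
the usual statement is false.\footnote{Let there be one state, let buyer 1 have
one action, and let $\pi_1=\ind\{a_2=1\}$, $\pi_2=\ind\{a_2=0\}$, $K=\uK$. Every
admissible rule recommends $a_2=0$. With nonnegative multipliers, the score of
$a_2=1$ exceeds that of $a_2=0$ by at least $W_1$ minus a function of $W_2$. This
is positive with positive probability whenever $W_1$ is unbounded above.}

\subsection{Welfare Maximization}

\begin{theorem}[Welfare Optimal Mechanism]\label{thm:welfare}
Under Assumptions~\ref{ass:types} and~\ref{ass:K}, the largest expected welfare
$\E\sum_iV_i\pi_i(A;\theta)$ of a feasible mechanism is $J(w)$ with $w_i(v)=v$.
After a change on a null set, every solution of \eqref{eq:P} is feasible with the
payments \eqref{eq:pay}.
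\end{theorem}
\begin{proof}
With these weights every rule is pooled. Apply Theorem~\ref{thm:master} and
Proposition~\ref{prop:feas}.
\end{proof}

Thus, when $K=\uK$, a planner who must elicit the types does as well as a planner
who observes them and respects only obedience.

\subsection{Revenue Maximization}\label{sec:revenue}

We define virtual values without using a density. Let
\[
 \Gamma_i(z)=\max_{c\in\V_i}\,(c-z)^+\,\P[V_i\ge c]
\]
be the profit of a monopolist with unit cost $z\in\R$. Let $c_i(z)$ be an optimal
price if $\Gamma_i(z)>0$, and let $c_i(z)=\infty$ otherwise. The \emph{ironed
virtual value} is
\[
 \bphi_i(v)=\sup\{z:c_i(z)\le v\},\qquad \sup\emptyset=-\infty .
\]
For a regular distribution with c.d.f.\ $F$ and density $f$, it equals
$v-(1-F(v))/f(v)$ almost everywhere.

\begin{lemma}[Reduction to Virtual Surplus]\label{lem:iron}
The function $\bphi_i$ is nondecreasing, and $\bphi_i(V_i)$ is integrable with
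mean $\uv_i$. If $y_i$ is bounded, nondecreasing, and nonnegative at positive
types, then the payment \eqref{eq:pay} satisfies
\[
 \E[p_i^\sigma(V_i)]\le\E[\bphi_i(V_i)\,y_i(V_i)],
\]
with equality if $y_i$ is constant on the level sets of $\bphi_i$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:rev}.\end{proof}

\begin{theorem}[Revenue Optimal Mechanism]\label{thm:revenue}
Under Assumptions~\ref{ass:types} and~\ref{ass:K}, a revenue-optimal feasible
mechanism exists, and its revenue is
\[
 R^\star=J(\bphi)-\sum_i\uv_iK_i .
\]
After a change on a null set, every pooled solution of \eqref{eq:P} with
$w=\bphi$ is revenue-optimal with the payments \eqref{eq:pay}. Conversely, the
rule of every revenue-optimal mechanism solves this program, and so satisfies
conditions (a) and (b) of Theorem~\ref{thm:master}.
\end{theorem}
\begin{proof}
Let $w=\bphi$. By Proposition~\ref{prop:feas} and Lemma~\ref{lem:iron}, a feasible
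mechanism has an admissible rule and
\[
 \sum_i\E[p_i(V_i)]\le\sum_i\E\big[W_i(\tpi_i(V_i)-K_i)\big]
 =Q(\sigma)-\sum_i\uv_iK_i\le J(\bphi)-\sum_i\uv_iK_i .
\]
Take a pooled maximizer, modified as in part 2 of Theorem~\ref{thm:master}. With
the payments $p^\sigma$ it is feasible and makes both inequalities equalities.
Every optimal mechanism must then make them equalities too.
\end{proof}

For $K=\uK$ this is \eqref{eq:intro}. The rules of BDHN are deterministic, and
this feature survives in every game.

\begin{proposition}[Deterministic Rules]\label{prop:det}
Suppose that at least two buyers have atomless types. For every rule there is a
rule with the same interim outcomes at all types that is deterministic, given the
state, at almost every report profile. In particular, the welfare and revenue
optima are attained by such rules.
\end{proposition}
\begin{proof}See Appendix~\ref{app:rev}.\end{proof}

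The reduction to virtual surplus does not need a finite game.

\begin{proposition}[Compact Games]\label{prop:compact}
Let $\Theta$ and the $\A_i$ be compact metric spaces, let the $\pi_i$ be
continuous, and allow all Borel deviations $\delta$. Let $C_i$ be the set of
outcomes at which no $\delta$ is profitable for $i$ and $\pi_i\ge K_i$. Under
Assumptions~\ref{ass:types} and~\ref{ass:K}, parts 1 and 2 of
Theorem~\ref{thm:master} remain true. So do Theorems~\ref{thm:welfare}
and~\ref{thm:revenue}, apart from the reference to (a) and (b).
\end{proposition}
\begin{proof}See Appendix~\ref{app:rev}.\end{proof}

\section{Information and Competition}\label{sec:comp}

We now solve \eqref{eq:P} in specific games. Throughout this section $K=\uK$, and
the weights are $W_i=V_i$ for welfare or $W_i=\bphi_i(V_i)$ for revenue. The rules
we exhibit are pooled. Up to null sets, they therefore give optimal mechanisms
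with the payments \eqref{eq:pay}.

\subsection{Networks of Buyers}\label{sec:network}

In a \emph{network game}, each buyer has his own decision problem $u_i$, and
\[
 \pi_i(a;\theta)=u_i(a_i;\theta)-\sum_{j\ne i}\alpha_{ij}\,u_j(a_j;\theta),
 \qquad\alpha_{ij}\in\R .
\]
We assume that information has positive value in each decision problem. By
shifting $u_i$ and rescaling $u_i$, $V_i$ and $\alpha$, we may normalize
$\E\max_bu_i(b;\theta)=1$ and $\E\min_bu_i(b;\theta)=0$. Then
\[
 P_i:=\max_b\E\,u_i(b;\theta)\in(0,1),\qquad
 \uK_i=P_i-\sum_{j\neq i}\alpha_{ij}^+ .
\]
Obedience of buyer $i$ depends only on the law of $A_i$ given $\theta$.

\begin{definition}[Reversibility]
The problem $u_i$ is \emph{reversible} if there are
$\beta_i,\omega_i:\Theta\to\Delta(\A_i)$, supported in each state on the best and
on the worst actions respectively, such that $P_i\beta_i+(1-P_i)\omega_i$ is
obedient.
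\end{definition}

In words, the seller can cancel the whole value of good advice by mixing in the
worst advice, and the buyer still complies.

\begin{lemma}[Reversible Problems]\label{lem:rev}
The following problems are reversible.
\begin{enumerate}
\item Every problem with two actions, for any number of states.
\item Product choice: $\A_i=\Theta$ and $u_i(a;\theta)=r(\theta)\ind\{a=\theta\}$
with $r>0$. Here $\nu=r\mu$ is a probability vector by the normalization,
$P_i=\max_\theta\nu(\theta)$, and one can take
$\omega_i(a\mid\theta)=\nu(a)/(1-\nu(\theta))$ for $a\ne\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

Let $Y_i=\sum_{j\ne i}\alpha_{ji}W_j$ be the weighted harm that buyer $i$'s success
does to the others. Choose $t_i^\star\in\R$ and $\gamma_i\in[0,1]$ with
$\P[Y_i<t_i^\star]+\gamma_i\P[Y_i=t_i^\star]=P_i$, and put
$M_i=\max\{W_i,t_i^\star\}$.

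\begin{theorem}[Threshold Rule]\label{thm:network}
In every network game,
\begin{equation}\label{eq:value}
 J(w)\le\sum_i\Big(\E(M_i-Y_i)^+-P_i\,\E(t_i^\star-W_i)^+\Big).
\end{equation}
If every $u_i$ is reversible, then equality holds and the following rule is
optimal: draw $A_i$ from
\[
 \beta_i(\theta)\ \text{ if }\ Y_i<\max\{W_i,t_i^\star\},\qquad
 \omega_i(\theta)\ \text{ if }\ Y_i>\max\{W_i,t_i^\star\},
\]
and from $\gamma_i\beta_i(\theta)+(1-\gamma_i)\omega_i(\theta)$ at a tie.
Conversely, if equality holds in \eqref{eq:value}, then $u_i$ is reversible for
every $i$ with $\P[W_i<t_i^\star]>0$ and $\P[Y_i=t_i^\star]=0$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

The welfare- and revenue-optimal rules of BDHN are the case of product choice
with two states, $\alpha_{ij}=\alpha/(n-1)$ and i.i.d.\ continuous types (regular,
for revenue). With more states there are $m(m-1)$ obedience constraints per type,
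where $m=|\Theta|$. The theorem shows that they cost no more than the single
requirement that the buyer earn $P_i$. The next example shows that this is not
true of all decision problems.

\begin{example}[Location Choice]
Let $\A_i=\Theta=\{0,1,2,3\}$ with a uniform prior, and let $u_i=-|a-\theta|$
before normalization. The worst actions in the four states are $3,3,0,0$, and
$P_i=3/5$. Under $P_i\beta_i+(1-P_i)\omega_i$, the recommendation $0$ gives states
$0,2,3$ the probabilities $3/7,2/7,2/7$. The expected loss is $10/7$ from action
$0$ and $8/7$ from action $2$. Hence the problem is not reversible.
\end{example}

\subsection{Externality Parameters}

The next result holds for all decision problems, reversible or not.

\begin{proposition}[Competition Raises Revenue]\label{prop:cs}
In every network game, $R^\star$ is a convex function of the matrix $\alpha$. As a
function of one entry $\alpha_{ij}$, it is nondecreasing on $[0,\infty)$ and
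nonincreasing on $(-\infty,0]$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

The seller thus gains from spillovers of either sign. In particular, revenue in
the game of BDHN is nondecreasing in their parameter $\alpha$, for every type
distribution and every number of buyers.

\subsection{Nonlinear Externalities}

Let $\A_i=\Theta$ with $m=|\Theta|\ge2$, let $\pmax=\max_\theta\mu(\theta)$, and let
$S=\{j:a_j=\theta\}$ be the set of buyers who match the state. We consider payoffs
that depend only on $S$, and write them $\pi_i(S)$. If the externality on a buyer
does not depend on his own action, one scalar subsidy per type is enough.

\begin{proposition}[Separable Externalities]\label{prop:sep}
Let $\pi_i(S)=\ind\{i\in S\}+E_i(S\setminus\{i\})$ with $E_i$ arbitrary. There are
integrable functions $\lambda_i(W_i)\ge0$ and an optimal pooled rule that draws
$S$, independently of $\theta$, from the maximizers of
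\[
 \sum_iW_i\,\pi_i(S)+\sum_{i\in S}\lambda_i(W_i).
\]
It satisfies $\P[i\in S\mid V_i]\ge\pmax$ almost surely, with equality where
$\lambda_i(W_i)>0$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

In the last two examples, a buyer's gain from being right depends on his rivals'
actions.

\begin{example}[Winner Takes All]
Let $n\ge2$ and $\pi_i(S)=\ind\{S=\{i\}\}$, so that $\uK_i=0$. Recommend $\theta$
only to a buyer with the highest weight if that weight is positive, and to
everyone otherwise. This rule maximizes $\sum_iW_i\pi_i$ pointwise. It is obedient,
because a buyer who does not win faces a correct rival and earns $0$ from any
action. Hence $R^\star=\E\max_i\bphi_i(V_i)^+$, the revenue of Myerson's optimal
auction.
\end{example}

\begin{example}[A Shared Consumer]\label{ex:share}
Let $n=2$, let $\mu$ be uniform, and let the buyers in $S$ split a payoff of $1$
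equally. Suppose that $W_1,W_2$ are i.i.d.\ and that
$\P[W_1<t]=\P[W_1\le t]=1/m$ for some $t\ge0$. It is optimal to recommend $\theta$
to both buyers if $\max\{W_1,W_2\}<t$, and otherwise only to the buyer with the
higher weight. Ties are broken evenly, and wrong recommendations are uniform over
the wrong states. Appendix~\ref{app:comp} gives the multipliers.
\end{example}

\section{Conclusions}

When buyers differ only in their stakes, the sale of information splits into two
problems. The first is ironing, which involves only the type distributions. The
second is an information design problem with ironed virtual values as welfare
weights. This holds for every downstream game, whether the buyers' actions are
substitutes, complements or neither.

Our general solution is an exact characterization and not a closed form, since the
multipliers solve a convex program. Some such step is needed: with degenerate
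types, \eqref{eq:P} already asks for a best Bayes correlated equilibrium of an
arbitrary game. We have proved the existence of multipliers only for finite games.
We have also kept the assumptions of BDHN that types are independent and
multiplicative. If a type changes a buyer's best reply, the set $C_i$ varies with
the type and our exchange argument no longer applies.

\appendix

\section{Missing proofs from Section~\ref{sec:ic}}\label{app:ic}

\begin{proof}[Proof of Proposition~\ref{prop:feas}]
We drop the index $i$ from $y$, $p$ and $\uv$.

\emph{Part 1.} Taking $v'=v>0$ in (IC) shows that $\ts_i(v)$ is obedient for $i$.
By (IR), $v\,y(v)\ge p(v)\ge0$. Hence $\ts_i(v)\in C_i$. With $\delta$ the identity,
(IC) reads $v\,y(v)-p(v)\ge v\,y(v')-p(v')$. Adding this inequality to the one with
$v$ and $v'$ exchanged shows that $y$ is nondecreasing.

Define $U(t)=\sup_{v\in\V_i}(t\,y(v)-p(v))$ for $t\ge0$. This function is convex and
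Lipschitz. For $v\in\V_i$ we have $U(v)=v\,y(v)-p(v)\ge0$, and $y(v)$ is a
subgradient of $U$ at $v$. Therefore $U'(t)\ge y(\lfloor t\rfloor)$ for almost every
$t\ge\uv$. It follows that $U(v)\ge\int_{\uv}^vy(\lfloor t\rfloor)\,dt$, which says
$p(v)\le p^\sigma(v)$.

\emph{Part 2.} Here $y$ is nonnegative and nondecreasing, so
\[
 0\le v\,y(v)-p^\sigma(v)=\int_{\uv}^vy(\lfloor t\rfloor)\,dt\le v\,y(v).
\]
This gives (IR) and $p^\sigma\ge0$. Monotonicity also gives
$\int_{v'}^vy(\lfloor t\rfloor)\,dt\ge(v-v')y(v')$ for all $v,v'\in\V_i$, which is
(IC) for the identity. Finally, $\ts_i(v')\in C_i$ implies
$\pi_i^\delta(\ts_i(v'))\le\tpi_i(v')$. Since $v\ge0$, (IC) follows for every
$\delta$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:master}}\label{app:master}

\begin{proof}[Proof of Theorem~\ref{thm:master}, part 1]
Modulo null sets, the rules form a convex weak$^*$-compact subset of
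$L^\infty(\V;\R^{\A\times\Theta})$. A rule is admissible if and only if
$\E[\xi(V_i)\,g_i(\sigma(V))]\ge0$ for all $i$ and all bounded $\xi\ge0$. These
conditions are weak$^*$-closed, and any constant rule in $C$ satisfies them. The
objective is weak$^*$-continuous because the $W_i$ are integrable. Hence a
maximizer $\sigma$ exists.

The rule $\E[\sigma(V)\mid W]$ is pooled and has the same objective value. By
independence, its interim outcome for buyer $i$ is $\E[\ts_i(V_i)\mid W_i]$. This
lies in $C_i$ almost surely, as $C_i$ is closed and convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}, part 2]
Let $\sigma$ be a pooled maximizer.

\emph{Step 1: exchange.} Fix $i$ and rationals $q,r$. We claim that one of the
disjoint sets
\[
 B=\{v:w_i(v)<q,\ \tpi_i(v)>r\},\qquad B'=\{v:w_i(v)>q,\ \tpi_i(v)<r\}
\]
is null. Suppose not, and let $\varepsilon=\min\{\P[V_i\in B],\P[V_i\in B']\}>0$.
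Let $\rho$ and $\rho'$ be the laws of $V_i$ conditional on $B$ and on $B'$. Define
a new rule by altering buyer $i$'s report before applying $\sigma$. A report in
$B$ is replaced by an independent draw from $\rho'$ with probability
$\varepsilon/\P[V_i\in B]$. A report in $B'$ is replaced by an independent draw
from $\rho$ with probability $\varepsilon/\P[V_i\in B']$.

The altered report has the law of $V_i$, so the interim outcomes of the other
buyers do not change. Buyer $i$'s new interim outcomes are, almost surely,
averages of points of $C_i$. The new rule is therefore admissible. Its objective
value exceeds $Q(\sigma)$ by
\[
 \varepsilon\iint\big(w_i(v')-w_i(v)\big)\big(\tpi_i(v)-\tpi_i(v')\big)\,
 \rho(dv)\,\rho'(dv')>0 .
\]
This contradiction proves the claim.

\emph{Step 2: null types.} Remove from $\V_i$ one null set of each pair $(B,B')$,
the types with $\ts_i(v)\notin C_i$, and the types with $w_i(v)=-\infty$. Call the
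remaining set $H_i$. It has probability one, and it is a union of level sets of
$w_i$ because $\sigma$ is pooled. If $v<v'$ in $H_i$ had $\tpi_i(v)>\tpi_i(v')$, then
$w_i(v)<w_i(v')$, and for some $q,r$ we would have $v\in B$ and $v'\in B'$. This is
impossible, so $\tpi_i$ is nondecreasing on $H_i$.

For $v\notin H_i$, let $\eta_i(v)$ be the supremum of $\tpi_i$ over
$H_i\cap[0,v)$, or its infimum over $H_i$ if that set is empty. This number depends
only on $w_i(v)$ and lies in the compact interval $\pi_i(C_i)$. Fix a segment in
$C_i$ that $\pi_i$ maps bijectively onto this interval, and let $x_i(v)$ be its
point with payoff $\eta_i(v)$. At each profile with some $v_i\notin H_i$, take the
least such $i$ and redefine $\sigma$ to be $x_i(v_i)$.

The rivals of any buyer have types in the sets $H_j$ almost surely. Hence types in
$H_i$ keep their interim outcomes, and a type $v\notin H_i$ obtains $x_i(v)$. The
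new rule has all the required properties.
\end{proof}

We use two classical results. The minimax theorem of \citet{Sion58} gives
$\max_\sigma\inf_\lambda L=\inf_\lambda\max_\sigma L$ when $L$ is affine and
continuous in each argument on a product of convex sets, the first of which is
compact. The theorem of \citet{Kom67} states that a sequence bounded in
$L^1(\R^d)$ has a subsequence whose Ces\`aro means converge almost surely to an
integrable limit.

\begin{proof}[Proof of Theorem~\ref{thm:master}, part 3]
Fix $x^\circ$ in the relative interior of $C$. An affine function that is
nonnegative on $C$ and zero at $x^\circ$ is zero on $C$. Hence $\A^\circ(\theta)$ is
the support of $x^\circ(\cdot\mid\theta)$, and the tight coordinates of $g_i$ are
those that vanish at $x^\circ$. In particular, $x^\circ$ lies in the relative
interior of $X^\circ=\prod_\theta\Delta(\A^\circ(\theta))$.

\emph{Step 1: weak duality.} Let $\sigma$ be admissible. Then
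$\E\sigma(V)=\E\ts_i(V_i)$ lies in every $C_i$, hence in $C$. It follows that
$\sigma(V)\in X^\circ$ almost surely. Each tight coordinate of $g_i(\ts_i(V_i))$ is
nonnegative with mean zero, so it vanishes almost surely. Thus
$\lambda_i(W_i)\cdot g_i(\ts_i(V_i))\ge0$ almost surely for every multiplier. Put
\[
 L(\sigma,\lambda)=Q(\sigma)+\sum_i\E\big[\lambda_i(W_i)\cdot g_i(\ts_i(V_i))\big]
 =\E[s_\lambda(A;\theta,W)].
\]
We have shown that $Q(\sigma)\le L(\sigma,\lambda)\le D(\lambda)$. The first
inequality is an equality exactly under (b), and the second exactly under (a). It
remains to find a multiplier with $D(\lambda)=J(w)$.

\emph{Step 2: no duality gap.} Let $\sigma$ range over the pooled rules with values
in $X^\circ$. These form a convex weak$^*$-compact set. The function $L$ is affine
and weak$^*$-continuous in $\sigma$, and affine and $L^1$-continuous in $\lambda$.
By Step 1, $\inf_\lambda L(\sigma,\lambda)=Q(\sigma)$ if $\sigma$ is admissible. If
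it is not, some coordinate of some $g_i(\ts_i(V_i))$ is negative on an event of
positive probability determined by $W_i$, and the infimum is $-\infty$. Pointwise
maximization gives $\max_\sigma L(\sigma,\lambda)=D(\lambda)$. Part 1 and the
minimax theorem now yield $J(w)=\inf_\lambda D(\lambda)$.

\emph{Step 3: a bounded minimizing sequence.} Let $T$ be the linear span of
$X^\circ-x^\circ$. Choose $r>0$ such that $x^\circ+z\in X^\circ$ for all $z\in T$
with $|z|\le r$. For a linear function $f$, let $\nabla f\in T$ be its gradient
along $T$. Define linear maps $\Phi_i:\R^{d_i}\to T$ by
$\Phi_i\ell=\nabla(\ell\cdot g_i)$. The average over $\theta$ of the maximal score
is the maximum of $s_\lambda$ over $X^\circ$. Maximizing only over the ball of
radius $r$ around $x^\circ$ gives
\begin{equation}\label{eq:coercive}
 \max_{x\in X^\circ}s_\lambda(x;W)\ge\sum_iW_i\pi_i(x^\circ)
 +\sum_i\lambda_i\cdot g_i(x^\circ)
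 +r\Big|\sum_i\big(W_i\nabla\pi_i+\Phi_i\lambda_i\big)\Big| .
\end{equation}
Write $\lambda_i=\lambda_i'+\lambda_i''$, where $\lambda_i''$ is supported on the
tight coordinates and $\lambda_i'$ on the others. Then
$\lambda_i\cdot g_i(x^\circ)\ge\kappa|\lambda_i'|$ for a constant $\kappa>0$.

Consider a sequence of multipliers along which $D$ tends to its infimum. By
\eqref{eq:coercive}, each $\lambda_i'$ is bounded in $L^1$ along the sequence, and
therefore so is $\sum_i\Phi_i\lambda_i''$. Let $e_i=\E\lambda_i''$. Taking
expectations shows that $\sum_i\Phi_ie_i$ is bounded. Taking conditional
expectations given $W_i$ and using independence shows that
$\Phi_i(\lambda_i''-e_i)$ is bounded in $L^1$.

Tight coordinates vanish at $x^\circ$. So the score on $X^\circ$ depends on
$\lambda''$ only through
\[
 \sum_i\Phi_i\lambda_i''=\sum_i\Phi_i(\lambda_i''-e_i)+\sum_i\Phi_ie_i .
\]
Working within the tight coordinates, replace $\lambda_i''-e_i$ by its projection
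on the orthogonal complement of the kernel of $\Phi_i$. Likewise replace
$(e_i)_i$ by its projection on the orthogonal complement of the kernel of
$(e_i)_i\mapsto\sum_i\Phi_ie_i$. Tight coordinates have no sign constraint, so the
result is again a multiplier, with the same value of $D$. A linear map on a
finite-dimensional space is bounded below on the orthogonal complement of its
kernel. Hence the new minimizing sequence is bounded in $L^1$.

\emph{Step 4: the limit.} By the theorem of Koml\'os, the Ces\`aro means of a
subsequence converge almost surely to an integrable $\lambda$. The limit is a
multiplier, since measurability with respect to $W_i$ and the sign constraints
pass to the limit. The means still form a minimizing sequence because $D$ is
convex. The left side of \eqref{eq:coercive} is continuous in the value of the
multiplier, and is at least the integrable variable $\sum_iW_i\pi_i(x^\circ)$.
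Fatou's lemma gives $D(\lambda)\le\inf D=J(w)$.
\end{proof}

The proofs of parts 1 and 3 did not use the particular form of $g_i$. They apply
to any finite set of alternatives and any finite lists $g_i$ of linear constraints
with $C\ne\emptyset$.

\section{Missing proofs from Section~\ref{sec:revenue}}\label{app:rev}

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
We drop the index $i$, so that $\V$ is the support of a single type $V$. Let
$G(c)=\P[V\ge c]$, with $G(\infty)=0$.

\emph{Step 1: the law of $\bphi(V)$.} The map $c\mapsto(c-z)^+G(c)$ is upper
semicontinuous and vanishes at infinity, so the maximum defining $\Gamma(z)$ is
attained. The function $\Gamma$ is convex and nonincreasing, and
$0\le\Gamma(z)\le\E(V-z)^+$. Moreover $-G(c(z))$ is a subgradient of $\Gamma$ at
$z$. Hence $G(c(\cdot))$ is nonincreasing and $\Gamma(z)=\int_z^\infty G(c(s))\,ds$.

The function $c$ is nondecreasing. Otherwise there are $z<z'$ with $c(z')<c(z)$.
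Then $\Gamma(z)\ge\Gamma(z')>0$, so both prices are finite, and
$G(c(z'))=G(c(z))>0$. The price $c(z)$ would then be strictly better than $c(z')$
at cost $z'$, a contradiction.

Clearly $\bphi$ is nondecreasing, and $\bphi(v)\le v$ because $c(z)>z$. Also
$\bphi(v)\ge z$ if and only if $v\ge c(z-)$. Thus $\P[\bphi(V)\ge z]=G(c(z))$ for
all but countably many $z$, and
\begin{equation}\label{eq:gamma}
 \E(\bphi(V)-z)^+=\Gamma(z)\qquad\text{for all }z\in\R .
\end{equation}
The price $\uv$ gives $\Gamma(z)+z\ge\uv$. For $z<0$ and $\varepsilon>0$, treating
prices below and above $\uv+\varepsilon$ separately gives
\[
 \Gamma(z)+z\le\max\big\{\uv+\varepsilon,\ \E V+z\,\P[V<\uv+\varepsilon]\big\}.
\]
So $\E\max\{\bphi(V),z\}=\Gamma(z)+z$ tends to $\uv$ as $z\to-\infty$. By monotone
convergence, $\bphi(V)$ is integrable with mean $\uv$.

\emph{Step 2: upper sets.} We show that every nonempty upper set $U$ of $\V$
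satisfies
\begin{equation}\label{eq:upper}
 (\inf U)\,\P[V\in U]\le\E[\bphi(V)\ind\{V\in U\}],
\end{equation}
with equality if $U$ is a union of level sets of $\bphi$. If $U$ has probability
zero, both sides are $0$. If it has probability one, both sides are $\uv$.
Otherwise $z=\inf_U\bphi$ is finite, and $\bphi\le z$ off $U$. By \eqref{eq:gamma},
the right side of \eqref{eq:upper} equals $\Gamma(z)+z\,\P[V\in U]$. The inequality
follows because $\inf U\in\V$ and $\P[V\in U]\le G(\inf U)$.

If $U$ is a union of level sets, it is $\{\bphi\ge z\}$ or $\{\bphi>z\}$. In the
first case $U=\V\cap[c(z-),\infty)$ and $\inf U=c(z-)$. Let $s\uparrow z$ in
$\Gamma(s)=(c(s)-s)G(c(s))$. Since $G$ is left-continuous, we get
$\Gamma(z)=(\inf U-z)\P[V\in U]$, which is the desired equality. The second case
follows by applying the first to $\{\bphi\ge z'\}$ and letting $z'\downarrow z$.

\emph{Step 3: payments.} Let $U_s=\{v\in\V:y(v)>s\}$. For $t>0$ with $t\ge\uv$ we
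have $\lfloor t\rfloor>0$, because $V$ has no atom at $0$. Hence
$y(\lfloor t\rfloor)\ge0$. For $0\le s<y(v)$, the set of $t\in[\uv,v]$ with
$y(\lfloor t\rfloor)>s$ is an interval with endpoints $\inf U_s$ and $v$. So, for
$v>0$, \eqref{eq:pay} can be written as $p^\sigma(v)=\int_0^{y(v)}\inf U_s\,ds$. By
Fubini's theorem and \eqref{eq:upper}, with empty sets $U_s$ contributing zero,
\[
 \E[p^\sigma(V)]=\int_0^\infty(\inf U_s)\P[V\in U_s]\,ds
 \le\int_0^\infty\E[\bphi(V)\ind\{V\in U_s\}]\,ds=\E[\bphi(V)y(V)].
\]
If $y$ is constant on the level sets of $\bphi$, every $U_s$ is a union of level
sets and equality holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Suppose that $V_1$ and $V_2$ are atomless. Identify them, up to null sets, with
their quantiles, which are uniform on $[0,1]$. Given $\sigma$, the rules whose
interim outcomes agree with those of $\sigma$ almost surely form a nonempty convex
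weak$^*$-compact set. Let $\sigma'$ be an extreme point.

Suppose that $\sigma'$ is not deterministic almost everywhere. Then there are a
state $\theta$, profiles $a\ne a'$, a number $\varepsilon>0$ and a set $B$ of
positive measure on which $\sigma'$ gives both $a$ and $a'$ probability at least
$\varepsilon$ in state $\theta$. Let $e_1,e_2$ be the unit vectors of the two
quantile coordinates. Translation is continuous in $L^1$. So for some small $h>0$
there is a set $B_0$ of positive measure such that $B_0$, $B_0+he_1$, $B_0+he_2$
and $B_0+he_1+he_2$ all lie in $B$. Shrinking $B_0$, we may take these four sets
to be disjoint. The function
\[
 f=\ind_{B_0}-\ind_{B_0+he_1}-\ind_{B_0+he_2}+\ind_{B_0+he_1+he_2}
\]
integrates to zero in each of the two quantile coordinates, so $\E[f\mid V_i]=0$
for all $i$. Moving probability $\pm\varepsilon f$ from $a$ to $a'$ in state
$\theta$ therefore preserves the interim outcomes almost surely. This contradicts
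extremality.

Finally, let $N_i$ be the null set of types where $\ts_i'\ne\ts_i$. Reset $\sigma'$
to $\sigma$ at the profiles with some $v_i\in N_i$. The interim outcomes then agree
at every type.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $X$ be the set of probability measures on $\A\times\Theta$ with marginal $\mu$.
It is convex, compact and metrizable in the weak topology. By disintegration with
respect to $a_i$, no Borel deviation is profitable at $x$ if and only if
\[
 \int\psi(a_i)\big(\pi_i(a;\theta)-\pi_i(b,a_{-i};\theta)\big)\,dx\ge0
\]
for all $b\in\A_i$ and all continuous $\psi\ge0$. Countable dense families of $b$
and $\psi$ suffice. Thus $C_i$ is defined by countably many continuous linear
inequalities. It is compact and convex, and it contains all averages of its
elements.

Identify a rule with the joint law of $(V,A,\theta)$. These are the laws with the
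prescribed marginal on $(V,\theta)$. They form a tight and closed, hence weakly
compact, set. On this set $\E[\xi(V)f(A,\theta)]$ is continuous for integrable
$\xi$ and continuous $f$, as one sees by approximating $\xi$ in $L^1$ by bounded
continuous functions. Hence \eqref{eq:P} has a maximizer. The rest of the proofs of
Proposition~\ref{prop:feas}, parts 1 and 2 of Theorem~\ref{thm:master}, and
Theorems~\ref{thm:welfare} and~\ref{thm:revenue} uses only the properties of $C_i$
just established and the boundedness of $\pi_i$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:comp}}\label{app:comp}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
By the normalization, $P_i\beta_i+(1-P_i)\omega_i$ yields expected payoff $P_i$.
With two actions, each obedience constraint says that following the
recommendation is at least as good as one of the two constant actions. Both yield
at most $P_i$. This proves part 1.

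For part 2, consider the recommendation $a$. The expected payoff on this event is
$P_i\nu(a)$ from following it. From playing $b\ne a$ instead, it is
$(1-P_i)\nu(b)\nu(a)/(1-\nu(b))$. The first is at least the second because
$\nu(b)\le P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
For any rule, let $h_i=\E[u_i(A_i;\theta)\mid V]\in[0,1]$. Then
$Q(\sigma)=\sum_i\E[(W_i-Y_i)h_i]$. If $\sigma$ is admissible, then
$\E[h_i\mid V_i]\ge P_i$ almost surely, since the buyer could play a constant
action. With $\ell_i=(t_i^\star-W_i)^+=M_i-W_i$, we obtain
\begin{equation}\label{eq:net}
 \E[(W_i-Y_i)h_i]=\E[(M_i-Y_i)h_i]-\E[\ell_ih_i]
 \le\E(M_i-Y_i)^+-P_i\,\E\ell_i .
\end{equation}
Summing over $i$ gives \eqref{eq:value}. Equality holds in \eqref{eq:net} if and
only if, almost surely, $h_i=1$ on $\{Y_i<M_i\}$, $h_i=0$ on $\{Y_i>M_i\}$, and
$\E[h_i\mid V_i]=P_i$ on $\{W_i<t_i^\star\}$.

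Suppose that every $u_i$ is reversible, and consider the threshold rule. The
variable $Y_i$ is independent of $(V_i,\theta)$. So, given $V_i$, the law of $A_i$
given $\theta$ is $\bar h\beta_i+(1-\bar h)\omega_i$ with $\bar h=\E[h_i\mid V_i]$.
If $W_i\le t_i^\star$, then $\bar h=P_i$. If $W_i>t_i^\star$, then
$\bar h\ge\P[Y_i\le t_i^\star]\ge P_i$. In both cases the law is a convex
combination of $\beta_i$ and $P_i\beta_i+(1-P_i)\omega_i$, which are obedient. The
rule is therefore admissible, and it meets the conditions for equality.

Conversely, suppose that equality holds in \eqref{eq:value}. Take a maximizer and
a buyer $i$ as in the statement. There is a type $v_i$ with $w_i(v_i)<t_i^\star$ and
$\ts_i(v_i)\in C_i$ at which the conditions for equality hold for almost every
$v_{-i}$. This type is recommended only best actions when $Y_i<t_i^\star$, and only
worst actions when $Y_i>t_i^\star$. These events are independent of $\theta$ and
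have probabilities $P_i$ and $1-P_i$. His obedient recommendation thus has the form
$P_i\beta_i+(1-P_i)\omega_i$, so $u_i$ is reversible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cs}]
The set of admissible rules does not depend on $\alpha$. With $W_i=\bphi_i(V_i)$
and $h_i$ as in the previous proof, Theorem~\ref{thm:revenue} gives
\[
 R^\star(\alpha)=\max_\sigma\Big\{\sum_i\big(\E[W_ih_i]-\uv_iP_i\big)
 +\sum_{i\ne j}\big(\uv_i\alpha_{ij}^+-\alpha_{ij}\E[W_ih_j]\big)\Big\}.
\]
This is a maximum of convex functions of $\alpha$, hence convex.

Fix all entries except $\alpha_{ij}$, and take a rule that is optimal at
$\alpha_{ij}=0$. Average buyer $j$'s recommendation over $V_i$, keep the law of
each other recommendation given $(\theta,V)$, and draw the recommendations
conditionally independently. The new rule is admissible. It is still optimal at
$\alpha_{ij}=0$, because $W_j-Y_j$ does not involve $V_i$ there. Now $h_j$ is
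independent of $W_i$, and $\E W_i=\uv_i$. So the only term that depends on
$\alpha_{ij}$ equals $\uv_i(\alpha_{ij}^+-\alpha_{ij}\E h_j)\ge0$. Thus $R^\star$ is
minimized at $\alpha_{ij}=0$, and convexity gives the monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Consider the auxiliary program of choosing a law for $S$ given $V$ to maximize
$\E\sum_iW_i\pi_i(S)$, subject to $\P[i\in S\mid V_i]\ge\pmax$ almost surely. Every
admissible rule induces a feasible law with the same value. Conversely, given a
feasible law, draw $S$ independently of $\theta$. Recommend $\theta$ to the members
of $S$, and draw the other recommendations from the $\omega_i$ of
Lemma~\ref{lem:rev} with $r\equiv1$. Buyer $i$'s externality does not depend on
$a_i$, so this rule is obedient, as in the proof of Theorem~\ref{thm:network}. The
two programs therefore have the same value.

Apply parts 1 and 3 of Theorem~\ref{thm:master} to the auxiliary program, with the
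sets $S$ as alternatives and $g_i(S)=\ind\{i\in S\}-\pmax$. A law with full support
that puts almost all its mass on $\{1,\dots,n\}$ makes every constraint slack. So
all sets are allowed in the score, and the multipliers are nonnegative. Conditions
(a) and (b) are the assertions of the proposition.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex:share}]
Let $j$ denote the rival of $i$. Let $\hat g_i(S)$ be twice the sum of buyer $i$'s
$m(m-1)$ obedience coordinates. Then $\hat g_i+1$ equals $2m-1$, $m$, $0$ and $-1$
at $S=\{i\}$, $\{1,2\}$, $\{j\}$ and $\emptyset$ respectively. Under the proposed
rule, symmetry among the states gives all these coordinates the same interim
value. So obedience is equivalent to $\E[\hat g_i+1\mid V_i]\ge1$.

If $W_i<t$, then $S=\{1,2\}$ with probability $1/m$ and $S=\{j\}$ otherwise, so the
constraint holds with equality. If $W_i>t$, then $S=\{i\}$ with probability at
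least $1/m$ and $S\neq\emptyset$, so the constraint holds. The rule is thus
admissible.

Put the multiplier $\ell_i=(t-W_i)^+/(2m)$ on $\hat g_i$, and let
$M_i=\max\{W_i,t\}$. After adding $\ell_1+\ell_2$, the scores of $\emptyset$, $\{i\}$
and $\{1,2\}$ are
\[
 -\ell_1-\ell_2,\qquad M_i-\ell_i,\qquad (M_1+M_2)/2 .
\]
If both weights are below $t$, then $\{1,2\}$ has score $t\ge0$, which is maximal.
Otherwise the singleton of the buyer with the higher weight has score
$\max\{M_1,M_2\}$, which is maximal. Conditions (a) and (b) hold, so the rule is
optimal by Step 1 of the proof of Theorem~\ref{thm:master}, part 3.
\end{proof}

\end{document}
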